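\documentclass[11pt,letterpaper]{llncs}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usetikzlibrary{arrows,automata,positioning}

\newcommand{\rank}{\mathrm{rank}}
\newcommand{\select}{\mathrm{select}}
\newcommand{\LF}{\mathrm{LF}}

\begin{document}

\title{On Searching Finite Automata with Three Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The FM-index finds the occurrences of a pattern by updating one range of a sorted list. Cotumaccio and Prezza [SODA 2021] extended it to any finite automaton whose states are split into $p$ chains of a co-lexicographic order. Their index takes about $\lceil\log\sigma\rceil+\lceil\log p\rceil+2$ bits per transition, where $\sigma$ is the alphabet size, and spends $O(p^2\log(p\sigma))$ time per pattern character. We give a short proof of this theorem. The only invariant is that the search holds a monotone map from the states to $\{0,1,2\}$, and the only result we import is constant-time rank and select on bitvectors. More precisely:
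\begin{enumerate}
\item[(i)] We prove the search correct by comparing the colors of two edges. The argument never compares strings and does not rely on path coherence.
\item[(ii)] We implement the search with one binary radix sort. This meets the original space bound and lowers the time per character to $O(p^2+p\log\sigma)$.
\item[(iii)] We recover, by a single sweep, the bound $2^p(n-p+1)-1$ on the size of the powerset automaton of such an NFA with $n$ states.
\end{enumerate}
\end{abstract}

\section{Introduction}

In a sorted list, two positions can describe a large set of answers. Ferragina and Manzini \cite{FM} built a compressed text index on this fact: the occurrences of a pattern form a range in the Burrows-Wheeler transform (BWT) \cite{BW}, and two counting queries update the range when the pattern grows by one character. Gagie et al.\ \cite{GMS} carried the method to Wheeler graphs, whose nodes can be totally sorted in a way compatible with the edges. Cotumaccio and Prezza \cite{CP} then reached all finite automata by allowing the order to be partial. Their main theorem states that, if the order splits into $p$ chains, a succinct index can search the automaton by keeping one range per chain. Later work applied this index to quotients of the automaton \cite{Cot,BKPT}.

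The delicate point is that the index does not know where an individual edge ends. It can only count edges, and the counts depend on all $p$ chains, including those on which the pattern does not occur. Each empty range must therefore be kept at a suitable position, and a proof has to explain why these positions remain suitable. The argument in \cite{CP} combines a path coherence lemma with update formulas, and treats this point informally. The journal version, by Cotumaccio, D'Agostino, Policriti and Prezza \cite{CDPP}, has the simplest complete proof we know of. It describes the endpoints of the ranges through the strings that reach each state: it tracks the states reached only by strings smaller than the pattern, and those reached by a string ending with the pattern. One must then relate the order of states to the order of strings, locate these sets on the chains, and derive a recurrence for each endpoint.

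In this paper we observe that the endpoints need no such description. Color a state $0$, $1$ or $2$ according to whether it lies before, inside or after the range of its chain. All that matters is that the colors are monotone with respect to the partial order.

\subsection{Our Results}

A monotone coloring of the states and a character $c$ induce a coloring of the edges. The axioms of a co-lexicographic order say that edges entering a smaller state never have larger colors (Lemma \ref{lem:color}). This gives both halves of the proof. First, if every state takes the color of one of its incoming edges, the result is again monotone, whichever edges are chosen. Second, the edges entering a chain are sorted by color, so counting them is enough to find the new range (Lemma \ref{lem:cuts}). The same two lemmas handle pattern matching, membership, and empty ranges. Path coherence on the chains comes out as a corollary.

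The resulting Theorem \ref{th:index} contains the indexing theorem \cite[Thm.~2]{CP}, with the same space bound and the same queries. The stored sequences and the update rule are essentially those of \cite{CP,CDPP}; our contribution is the invariant and its proof. For counting we use a radix sort, which is the idea behind the wavelet matrix of Claude et al.\ \cite{CNO}. Sorting by label first lets all $p$ chains share the work, and a character costs $O(p^2+p\log\sigma)$ time. This is never worse than the $O(p^2\log(p\sigma))$ of \cite{CP}. It improves on the $O(p^2\log\log(p\sigma))$ of \cite{CDPP} for small alphabets, though not for very large ones.

We also give a short proof of the determinization bound \cite[Thm.~4]{CP}, in Theorem \ref{th:powerset}. The gain here is smaller. As in \cite{CP,CDPP}, the reason for the bound is that ranges move monotonically with the string, an idea that goes back to Alanko et al.\ \cite{ADPP} for $p=1$. We replace the prefix/suffix families of \cite{CP}, and the summation over all subsets of chains, by one sweep. We do not revisit the invertible encodings of \cite{CP} or the problem of computing the order.

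Sections \ref{sec:colors} and \ref{sec:index} contain the entire correctness proof of the index. The radix sort and the accounting of time and space are in the appendix. Section \ref{sec:powerset} is not needed for the index.

\section{Notation}

We work in the setting of \cite{CP}. An NFA is a tuple $\mathcal A=(Q,E,\Sigma,s,F)$ with $n=|Q|\ge 2$ states, initial state $s$, final states $F$, and alphabet $\Sigma=\{0,\dots,\sigma-1\}$, where $\sigma\le|E|$. An edge $(u,v,a)\in E$ has source $u$, target $v$ and label $a$. No edge enters $s$, and every state is reachable from $s$. Hence every other state has an incoming edge, and $n\le |E|+1$. All edges entering a state $v$ carry the same label $\lambda(v)$, and $\lambda(s)=\#$ is smaller than every character.

For $U\subseteq Q$ and $\alpha\in\Sigma^*$, let $\delta(U,\alpha)$ be the set of endpoints of the paths labeled $\alpha$ that start in $U$. Pattern matching asks for $\delta(Q,\alpha)$. Membership in the language $\mathcal L(\mathcal A)$ asks whether $I_\alpha=\delta(\{s\},\alpha)$ meets $F$.

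\begin{definition}[\cite{CP}]
A partial order $\le$ on $Q$ is \emph{co-lexicographic} if:
\begin{enumerate}
\item (Axiom 1) $\lambda(v)<\lambda(v')$ implies $v<v'$;
\item (Axiom 2) for edges $(u,v,a)$ and $(u',v',a)$, if $v<v'$ then $u\le u'$.
\end{enumerate}
The NFA is \emph{$p$-sortable} if, for some such order, $Q$ can be partitioned into $p$ chains (totally ordered sets) $Q_1,\dots,Q_p$.
\end{definition}

Fix such an order and partition. By Axiom 1, $s$ is the minimum of $Q$. Moreover, any two edges $(u,v,a)$ and $(u',v',a')$ satisfy
\begin{equation}\label{eq:axiom}
v<v'\quad\Longrightarrow\quad a<a',\ \text{ or }\ a=a' \text{ and } u\le u',
\end{equation}
because $a>a'$ would give $v'<v$. Number the states $v_1,\dots,v_n$ chain by chain, increasingly within each chain and with $v_1=s$. Thus $Q_i=\{v_k : b_{i-1}<k\le b_i\}$ for some $0=b_0<b_1<\dots<b_p=n$.

We use the word RAM with $\Theta(\log n)$-bit words, and logarithms in base 2. For a bitvector $B$, $\rank(B,t)$ is the number of ones among its first $t$ bits, and $\select(B,k)$ is the position of its $k$-th one. A bitvector of length $N$ can be stored in $N+o(N)$ bits so that both queries take constant time \cite{Jac,Clark}.

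\section{Extending a Coloring by One Character}\label{sec:colors}

We begin with the object maintained by the search.

\begin{definition}
A \emph{coloring} is a map $f:Q\to\{0,1,2\}$ such that $u\le v$ implies $f(u)\le f(v)$. It \emph{selects} the states of color $1$.
\end{definition}

Along a chain the colors read $0\cdots0\,1\cdots1\,2\cdots2$. A coloring is therefore described by $p$ ranges $(l_i,r_i]$ with $b_{i-1}\le l_i\le r_i\le b_i$: a state $v_k\in Q_i$ has color $0$ if $k\le l_i$, color $1$ if $l_i<k\le r_i$, and color $2$ otherwise. An empty range, with $l_i=r_i$, still has a position.

Given a coloring $f$ and a character $c$, give each edge $(u,v,a)$ the color
\[
0\ \text{ if } a<c,\qquad f(u)\ \text{ if } a=c,\qquad 2\ \text{ if } a>c.
\]
Define $f_c(s)=0$. For $v\ne s$, let $f_c(v)=1$ if some edge entering $v$ has color $1$, and otherwise let $f_c(v)$ be the largest color of an edge entering $v$.

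\begin{lemma}\label{lem:color}
Let $f$ be a coloring that selects $U$, and let $c\in\Sigma$.
\begin{enumerate}
\item If $v<v'$, no edge entering $v$ has a larger color than an edge entering $v'$.
\item The map $f_c$ is a coloring, and it selects $\delta(U,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply \eqref{eq:axiom} to edges $(u,v,a)$ and $(u',v',a')$. If $a<a'$, then $a<c$ or $a'>c$, so the first edge has color $0$ or the second has color $2$. If $a=a'\ne c$, the colors are equal. If $a=a'=c$, they are $f(u)\le f(u')$.

(2) The minimum state $s$ gets color $0$, and every other state gets the color of one of its incoming edges. So $f_c$ is monotone by (1). The edges of color $1$ are exactly the edges labeled $c$ that leave $U$, so $f_c$ selects $\delta(U,c)$. \qed
\end{proof}

\begin{corollary}\label{cor:search}
For every $\alpha\in\Sigma^*$, each of $\delta(Q,\alpha)$ and $I_\alpha$ is selected by a coloring, and so meets every chain in a range.
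\end{corollary}

\begin{proof}
The constant map $1$ is a coloring that selects $Q$. The map that is $1$ on $s$ and $2$ elsewhere is a coloring that selects $\{s\}$. Starting from either, replace $f$ by $f_c$ for each character $c$ of $\alpha$ in turn. \qed
\end{proof}

Figure \ref{fig:example} shows one step on a small automaton.

\begin{figure}[h!]
\centering
\begin{tikzpicture}[shorten >=1pt,auto]
\node[state,initial]   (1) at (0,0)    {$v_1$};
\node[state]           (2) at (2,1.3)  {$v_2$};
\node[state]           (4) at (2,0)    {$v_4$};
\node[state]           (3) at (2,-1.3) {$v_3$};
\node[state,accepting] (5) at (4,0.65) {$v_5$};
\node[state,accepting] (6) at (4,-1.3) {$v_6$};
\path[->]
(1) edge node {\texttt a} (2)
(1) edge node[swap] {\texttt b} (3)
(1) edge node {\texttt c} (4)
(2) edge node {\texttt d} (5)
(4) edge node[swap] {\texttt d} (5)
(3) edge node {\texttt d} (6);
\end{tikzpicture}
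\hspace{25pt}
\begin{tabular}[b]{l|ccccc|c}
 & $v_1$ & $v_2$ & $v_3$ & $v_4$ & $v_5$ & $v_6$\\\hline
$f$ & 0 & 0 & 1 & 2 & 2 & 2\\
incoming edges & -- & 0 & 0 & 0 & 0,2 & 1\\
$f_{\mathtt d}$ & 0 & 0 & 0 & 0 & 2 & 1
\end{tabular}
\caption{\textbf{Left}: an automaton ordered by incoming label, with $v_5$ and $v_6$ incomparable. The chains are $\{v_1,\dots,v_5\}$ and $\{v_6\}$. \textbf{Right}: the coloring $f$ obtained after reading \texttt{b}, and its extension by \texttt{d}.}\label{fig:example}
\end{figure}

\section{Counting and Indexing}\label{sec:index}

It remains to compute the ranges of $f_c$ from those of $f$. The \emph{key} of an edge $(u,v,a)$ with $v\in Q_j$ is the pair $(j,a)$, and keys are compared lexicographically. Besides the boundaries $b_i$, we keep the same parts of the BWT as the index of \cite{CP}:
\begin{itemize}
\item $\mathtt{OUT}[1..|E|]$ lists the keys of the edges leaving $v_1$, then those of the edges leaving $v_2$, and so on.
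\item $\mathtt{DEG}$ concatenates the bit strings $0^d1$, where $d$ runs over the out-degrees of $v_1,\dots,v_n$. The number of edges leaving $v_1,\dots,v_k$ is $D(k)=\select(\mathtt{DEG},k)-k$, with $D(0)=0$.
\item $\mathtt{IN}$ concatenates the bit strings $0^{d-1}1$, where $d$ runs over the in-degrees of $v_2,\dots,v_n$.
\item $\mathtt{FINAL}[1..n]$ marks the final states.
\end{itemize}

Fix $f$ and $c$. Let $x_j$ count the edges that enter a chain before $Q_j$, together with the edges of color $0$ that enter $Q_j$. Let $y_j$ be $x_j$ plus the number of edges of color $1$ that enter $Q_j$.

\begin{lemma}\label{lem:cuts}
The range $(l'_j,r'_j]$ of $f_c$ on $Q_j$ is given by
\[
l'_j=1+\rank(\mathtt{IN},x_j),\qquad
r'_j=\begin{cases} l'_j & \text{if } y_j=x_j,\\ 2+\rank(\mathtt{IN},y_j-1) & \text{if } y_j>x_j.\end{cases}
\]
\end{lemma}

\begin{proof}
Imagine the edges listed by the index of their target, with ties broken by color. Then $\mathtt{IN}$ marks the last edge of each target. By Lemma \ref{lem:color}(1), the edges entering $Q_j$ appear in nondecreasing order of color. So those of color $0$ end at position $x_j$, and those of color $1$ occupy positions $x_j+1,\dots,y_j$.

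The number $l'_j$ counts the states of earlier chains and the states of $Q_j$ with new color $0$. These are $s$ and the other states whose incoming edges all lie in the first $x_j$ positions, which gives the first formula. If $y_j=x_j$, no state of $Q_j$ gets color $1$. Otherwise the last state to get it is the target of edge number $y_j$, which is preceded by $s$ and by $\rank(\mathtt{IN},y_j-1)$ other states. \qed
\end{proof}

\begin{remark}
The test $y_j=x_j$ is needed. In Figure \ref{fig:example} we have $x_1=y_1=4$, and edges number $4$ and $5$ both enter $v_5$, although no path labeled \texttt{bd} does. The formulas in the arXiv version of \cite{CP} omit the test and would report $v_5$. The case is treated separately in \cite{CDPP}.
\end{remark}

The numbers $x_j$ and $y_j$ are sums of values of one function. For a key $z$ and $0\le t\le|E|$, let
\[
\LF(z,t)=|\{k:\mathtt{OUT}[k]<z\}|+|\{k\le t:\mathtt{OUT}[k]=z\}|.
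\]
With $z=(j,c)$, we have
\begin{equation}\label{eq:count}
x_j=\LF(z,0)+\sum_{i=1}^p\Big(\LF\big(z,D(l_i)\big)-\LF\big(z,D(b_{i-1})\big)\Big),
\end{equation}
and the same formula with $r_i$ in place of $l_i$ gives $y_j$. Indeed, the first term counts the edges that enter an earlier chain, or enter $Q_j$ with a label smaller than $c$. The $i$-th summand counts the edges labeled $c$ that go to $Q_j$ from the states of $Q_i$ of color $0$ (for $y_j$, of color at most $1$).

Now $\LF(z,t)$ is just the place that a stable sort assigns to a key $z$ inserted after position $t$. Recording the passes of a radix sort therefore gives the following lemma (Appendix \ref{app:radix}).

\begin{lemma}\label{lem:radix}
In $|E|(\lceil\log\sigma\rceil+\lceil\log p\rceil)(1+o(1))$ bits we can store $\mathtt{OUT}$ so that, given $c$ and $t$, the $p$ values $\LF((1,c),t),\dots,\LF((p,c),t)$ are computed in $O(p+\log\sigma)$ total time.
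\end{lemma}

One step of the search makes $O(p)$ calls to this structure. Adding up time and space (Appendix \ref{app:index}), we obtain the main theorem.

\begin{theorem}[FM-index of an NFA]\label{th:index}
Every $p$-sortable NFA has an index, built on its BWT, of
\[
|E|(\lceil\log\sigma\rceil+\lceil\log p\rceil+2)(1+o(1))+2|Q|(1+o(1))
\]
bits which, for any string $\alpha$ of length $m\ge1$, does each of the following in $O(m(p^2+p\log\sigma))$ time:
\begin{itemize}
\item[(i)] It computes $|\delta(Q,\alpha)|$.
\item[(ii)] It returns $\delta(Q,\alpha)$ as $p$ ranges, one on each chain.
\item[(iii)] It decides whether $\alpha\in\mathcal L(\mathcal A)$.
\end{itemize}
From any $I_\alpha$ and $c\in\Sigma$, it also computes $I_{\alpha c}$ in $O(p^2+p\log\sigma)$ time.
\end{theorem}

In the last statement, as in \cite{CP}, the sets $I_\alpha$ and $I_{\alpha c}$ are represented by the $p$ ranges that the search maintains, including the positions of the empty ones.

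\section{Bounding NFA Determinization by a Sweep}\label{sec:powerset}

The states of the powerset automaton are the nonempty sets $I_\alpha$. To count them we order strings co-lexicographically: they are compared from the last character backwards, and a proper suffix of a string precedes it. We need one fact, which is a form of \cite[Lemma 1]{CP}.

\begin{lemma}\label{lem:cross}
If $\alpha<\beta$, $u<v$, $u\in I_\beta$ and $v\in I_\alpha$, then $u\in I_\alpha$ and $v\in I_\beta$.
\end{lemma}

\begin{proof}
Take a path labeled $\beta$ from $s$ to $u$ and a path labeled $\alpha$ from $s$ to $v$. Walk back along both in lockstep until the current states $w$ (on the first path) and $w'$ (on the second) coincide. We claim that the labels traversed agree and that $w\le w'$ throughout.

Suppose that this holds so far and $w<w'$. Then $w'\ne s$, so the second path has another edge. So does the first, since otherwise $\beta$ would be a proper suffix of $\alpha$. By \eqref{eq:axiom}, the next label on the first path is at most the next label on the second, and strict inequality would give $\beta<\alpha$. So the labels agree, and \eqref{eq:axiom} gives $w\le w'$ after the step.

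The paths are finite, so they meet. Their portions after the meeting point carry the same string, and exchanging these portions proves the lemma. \qed
\end{proof}

\begin{theorem}\label{th:powerset}
The powerset automaton of a $p$-sortable NFA with $n$ states has at most $2^p(n-p+1)-1$ states.
\end{theorem}

\begin{proof}
Choose one string for each nonempty set $I_\alpha$, and scan these strings in increasing order. Keep on each chain a nonempty range, its \emph{window}, which initially consists of the first state of the chain. On reaching $\alpha$, set the window of each chain $Q_i$ that meets $I_\alpha$ to $I_\alpha\cap Q_i$, which is a range by Corollary \ref{cor:search}. After this, $I_\alpha$ is the union of a nonempty subfamily of the $p$ windows.

No endpoint of a window ever moves left. This is clear for an initial window, so suppose that $I_\alpha\cap Q_i$ is replaced by $I_\beta\cap Q_i$, with $\alpha<\beta$. If the new left endpoint $u$ were smaller than the old one, Lemma \ref{lem:cross} would put $u$ in $I_\alpha$. If the old right endpoint $v$ were larger than the new one, it would put $v$ in $I_\beta$. Both are impossible. Hence the window of $Q_i$ changes at most $2(|Q_i|-1)$ times, and there are at most $2(n-p)$ changes in all.

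The initial windows have $2^p-1$ nonempty unions. Changing one window creates at most $2^{p-1}$ new unions, namely those that use it. The number of nonempty sets $I_\alpha$ is thus at most
\[
2^p-1+2(n-p)\,2^{p-1}=2^p(n-p+1)-1. \tag*{\qed}
\]
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:radix}}\label{app:radix}

\paragraph{\textbf{Statement}}
In $|E|(\lceil\log\sigma\rceil+\lceil\log p\rceil)(1+o(1))$ bits we can store $\mathtt{OUT}$ so that, given $c$ and $t$, the $p$ values $\LF((j,c),t)$ are computed in $O(p+\log\sigma)$ total time.

\paragraph{\textbf{Proof}}
Write the key $(j,a)$ with $h=\lceil\log p\rceil+\lceil\log\sigma\rceil$ bits, putting $j-1$ in the high bits and $a$ in the low bits. Radix sort $\mathtt{OUT}$ from the least significant bit: pass $d$ stably moves the keys whose $d$-th bit is $0$ in front of the others. Let $B_d$ list the $d$-th bits of the keys in the order they have just before pass $d$. We store only $B_1,\dots,B_h$, with rank support, in $h|E|(1+o(1))$ bits. This is a wavelet matrix \cite{CNO} with the bits taken in reverse order.

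Imagine an extra key $z$ inserted after the first $t$ keys. It does not affect the relative order of the others. If $\tau$ keys precede it before pass $d$, then the number preceding it after the pass is
\[
\begin{cases}
\tau-\rank(B_d,\tau) & \text{if the $d$-th bit of $z$ is } 0,\\
|E|-\rank(B_d,|E|)+\rank(B_d,\tau) & \text{if it is } 1.
\end{cases}
\]
Start from $\tau=t$. After $h$ passes the keys are stably sorted, so $\tau=\LF(z,t)$.

For the keys $z=(j,c)$, the first $\lceil\log\sigma\rceil$ updates do not depend on $j$, and we perform them once. In the remaining passes we follow both values of the bit, as is usual when traversing wavelet trees \cite{GNP}. This explores a complete binary tree with $2^{\lceil\log p\rceil}<2p$ leaves, at constant cost per node. The leaves include all $p$ values. \qed

\section{Proof of Theorem \ref{th:index}}\label{app:index}

\paragraph{\textbf{Statement}}
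An index of $|E|(\lceil\log\sigma\rceil+\lceil\log p\rceil+2)(1+o(1))+2|Q|(1+o(1))$ bits answers queries (i)--(iii), and extends $I_\alpha$, in $O(p^2+p\log\sigma)$ time per character.

\paragraph{\textbf{Proof}}
Store $\mathtt{OUT}$ as in Lemma \ref{lem:radix}. Store $\mathtt{DEG}$, $\mathtt{IN}$ and $\mathtt{FINAL}$ with rank and select support; their lengths are $|E|+n$, $|E|$ and $n$. These four structures give the stated space bound, and the boundaries $b_i$ fit in its lower-order terms. If $p\le\sqrt n$, keep them in an array of $O(\sqrt n\log n)=o(n)$ bits. Otherwise, mark them in a bitvector of length $n$ with select support. This takes $O(n)=o(|E|\log p)$ bits, since $n\le|E|+1$ and $\log p>\frac12\log n$. Either way, each $b_i$ is available in constant time.

To pass from $f$ to $f_c$, apply Lemma \ref{lem:radix} at the $3p$ positions $D(b_{i-1})$, $D(l_i)$ and $D(r_i)$, which include $D(b_0)=0$. Formula \eqref{eq:count} then gives all the $x_j$ and $y_j$, and Lemma \ref{lem:cuts} gives the new ranges. The step takes $O(p(p+\log\sigma))$ time. By Lemma \ref{lem:color}, it turns a coloring that selects $I_\alpha$ into one that selects $I_{\alpha c}$, which is the last claim of the theorem.

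For the queries, run $m$ steps from one of the two colorings of Corollary \ref{cor:search}. Starting from the ranges $(b_{i-1},b_i]$, we end with the ranges of $\delta(Q,\alpha)$. They answer (ii), and $\sum_i(r_i-l_i)$ answers (i). Starting from $(0,1]$ on $Q_1$ and $(b_{i-1},b_{i-1}]$ on every other chain, we end with the ranges of $I_\alpha$. Then $\alpha\in\mathcal L(\mathcal A)$ exactly when $\rank(\mathtt{FINAL},r_i)>\rank(\mathtt{FINAL},l_i)$ for some $i$, which answers (iii). \qed

\begin{thebibliography}{99}

\bibitem{ADPP}
J.~Alanko, G.~D'Agostino, A.~Policriti, and N.~Prezza.
Regular languages meet prefix sorting.
In \emph{Proc.\ SODA}, pages 911--930, 2020.

\bibitem{BKPT}
R.~Becker, S.-H.~Kim, N.~Prezza, and C.~Tosoni.
Indexing finite-state automata using forward-stable partitions.
In \emph{Proc.\ SPIRE}, 2024. arXiv:2406.02763.

\bibitem{BW}
M.~Burrows and D.~J.~Wheeler.
A block-sorting lossless data compression algorithm.
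Technical Report 124, Digital Equipment Corporation, 1994.

\bibitem{Clark}
D.~Clark.
\emph{Compact Pat Trees}.
PhD thesis, University of Waterloo, 1996.

\bibitem{CNO}
F.~Claude, G.~Navarro, and A.~Ord\'o\~nez.
The wavelet matrix: An efficient wavelet tree for large alphabets.
\emph{Information Systems}, 47:15--32, 2015.

\bibitem{Cot}
N.~Cotumaccio.
Graphs can be succinctly indexed for pattern matching in $O(|E|^2+|V|^{5/2})$ time.
In \emph{Proc.\ DCC}, pages 272--281, 2022.

\bibitem{CDPP}
N.~Cotumaccio, G.~D'Agostino, A.~Policriti, and N.~Prezza.
Co-lexicographically ordering automata and regular languages -- Part I.
\emph{Journal of the ACM}, 70(4), Article 27, 2023.

\bibitem{CP}
N.~Cotumaccio and N.~Prezza.
On indexing and compressing finite automata.
In \emph{Proc.\ SODA}, 2021. Statement numbers refer to arXiv:2007.07718.

\bibitem{FM}
P.~Ferragina and G.~Manzini.
Opportunistic data structures with applications.
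In \emph{Proc.\ FOCS}, pages 390--398, 2000.

\bibitem{GMS}
T.~Gagie, G.~Manzini, and J.~Sir\'en.
Wheeler graphs: A framework for BWT-based data structures.
\emph{Theoretical Computer Science}, 698:67--78, 2017.

\bibitem{GNP}
T.~Gagie, G.~Navarro, and S.~J.~Puglisi.
New algorithms on wavelet trees and applications to information retrieval.
\emph{Theoretical Computer Science}, 426--427:25--41, 2012.

\bibitem{Jac}
G.~Jacobson.
Space-efficient static trees and graphs.
In \emph{Proc.\ FOCS}, pages 549--554, 1989.

\end{thebibliography}

\end{document}
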